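\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Div}{\mathrm{Div}}

\title{Existential B\"uchi arithmetic in any number of coprime bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
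Nieuwveld recently proved that Presburger arithmetic with B\"uchi predicates in two coprime bases has a decidable existential fragment, and asked what happens with more bases. We give an exact criterion. For pairwise coprime $\alpha_1,\dots,\alpha_k$, the existential fragment of $\FO(\intg;<,+,V_{\alpha_1},\dots,V_{\alpha_k})$ is decidable if and only if $1/\log\alpha_1,\dots,1/\log\alpha_k$ are linearly independent over $\rat$. The equivalence is unconditional. Schanuel's conjecture implies that the criterion always holds, and known transcendence results give decidable fragments with arbitrarily many bases. For instance, the bases $2,3,p$ give a decidable fragment for every prime $p\ge5$, with at most one exception.
\end{abstract}

\section{Introduction}

Presburger proved in 1929 that the theory $\FO(\intg;<,+)$ is decidable, and much later work asks how far this structure can be enriched before decidability is lost. Automata supply one of the strongest answers. The \emph{B\"uchi predicate} $V_\alpha(x,y)$ states that $y$ is the largest power of $\alpha$ dividing $x$. Like addition and order, it can be checked by a finite automaton that reads base-$\alpha$ digits. Consequently \emph{B\"uchi arithmetic} $\FO(\intg;<,+,V_\alpha)$ is decidable~\cite{Buchi}. A second base changes the picture.

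\begin{theorem}[Villemaire~\cite{Villemaire}]
For multiplicatively independent $\alpha,\beta\ge2$, the theory $\FO(\intg;<,+,V_\alpha,V_\beta)$ is undecidable.
\end{theorem}

Undecidability persists when one B\"uchi predicate is weakened to the set of powers of its base, by B\`es~\cite{Bes}, and when both are, by Hieronymi and Schulz~\cite{HS}. Attention has therefore turned to existential fragments. Karimov, Luca, Nieuwveld, Ouaknine and Worrell~\cite{KLNOW} proved decidability for two sets of powers. Nieuwveld~\cite{Nieuwveld} then did so for two B\"uchi predicates with coprime bases.

Both proofs stop at two bases, and the conclusion of~\cite{Nieuwveld} names two obstacles to going further. The first is their use of Baker's theorem, which controls cancellation between two large powers but not between three. Even linear equations in powers of three primes are listed as open in~\cite{DS}, and the axiomatisations in~\cite{HRW} are shown there to be computable only for two bases. The second is their use of Kronecker's theorem to find powers of different bases with prescribed ratios. For this, the reciprocals of the logarithms of the bases must be linearly independent. With three or more bases, that is usually deduced from Schanuel's conjecture, as in~\cite{Berthe}.

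We remove the first obstacle and show that the second marks the exact boundary of decidability.

\begin{theorem}\label{thm:main}
Let $\alpha_1,\dots,\alpha_k\ge2$ be pairwise coprime. The existential fragment of $\FO(\intg;<,+,V_{\alpha_1},\dots,V_{\alpha_k})$ is decidable if and only if $1/\log\alpha_1,\dots,1/\log\alpha_k$ are linearly independent over $\rat$.
\end{theorem}

For $k=2$ the condition is automatic, so we obtain a new proof of the theorem of~\cite{Nieuwveld}. For larger $k$, transcendence theory gives the following (see Appendix~\ref{app:prelims}).

\begin{corollary}\label{cor:main}
Let $\alpha_1,\dots,\alpha_k\ge 2$ be pairwise coprime.
\begin{enumerate}
\item Schanuel's conjecture implies that the fragment in Theorem~\ref{thm:main} is decidable. For $k=3$, the four exponentials conjecture suffices.
\item If the fragment is decidable, then it remains so after adding $V_p$, for every prime $p\nmid\alpha_1\cdots\alpha_k$ with at most $(k-1)^2$ exceptions.
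\end{enumerate}
\end{corollary}

By the second item, there are unconditionally decidable fragments with any number of bases. Two limitations should be stated. First, we do not settle whether $1/\log2$, $1/\log3$ and $1/\log5$ are linearly independent. Theorem~\ref{thm:main} shows that this open problem is \emph{equivalent} to decidability for the bases $2,3,5$, much as decidability of the real exponential field is equivalent to a weak form of Schanuel's conjecture~\cite{MW}. Second, the algorithm for a given tuple of bases depends on finitely many integers that we prove to exist but cannot compute.

Section~\ref{sec:baker} provides a substitute for Baker's theorem. Section~\ref{sec:reduction} uses it to reduce decidability to copying solutions from a nonstandard model into $\intg$, and Sections~\ref{sec:levels} and~\ref{sec:elimination} carry this out. Section~\ref{sec:undecidable} shows that a linear relation between the reciprocal logarithms allows us to encode Hilbert's tenth problem. The more technical proofs are in the appendices.

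\section{Preliminaries}\label{sec:prelims}

We write $\log$ and $\lg$ for the natural and binary logarithms. For a prime $p$, $|\cdot|_p$ is the usual $p$-adic absolute value and $\intg_{(p)}$ is the ring of rationals with denominator prime to $p$. For a polynomial $P$, $\|P\|$ is the sum of the absolute values of its coefficients. A \emph{form} is a homogeneous polynomial.

\subsection{Logic and decidability}\label{sec:logic}

An \emph{existential sentence} is a quantifier-free formula whose variables are all existentially quantified, and the \emph{existential fragment} of a structure is the set of such sentences true in it. We allow the constants $0$ and $1$. By definition, $V_\alpha(x,y)$ holds if $y\in\alpha^\nat$ and $x=(\alpha x'+a)y$ for integers $x'$ and $1\le a<\alpha$. Thus $y\in\alpha^\nat$ is expressed by $V_\alpha(y,y)$. For such $y$, the relation $y\mid x$ is expressed by $x=0\lor\exists y'\,(V_\alpha(x,y')\land y\le y')$. Moreover, $\lnot V_\alpha(x,y)$ is equivalent to $x=0\lor\exists y'\,(V_\alpha(x,y')\land (y<y'\lor y'<y))$. Hence negations can be removed from existential sentences.

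By Matiyasevich's theorem~\cite{Mat} and the identity $2xy=(x+y)^2-x^2-y^2$, it is undecidable whether a system of affine equations in $x_1,\dots,x_m,x_1^2,\dots,x_m^2$ has an integer solution.

\subsection{Kronecker's theorem and powers in residue classes}

\begin{theorem}[{Kronecker, see~\cite[Chapter XXIII]{HW}}]\label{thm:kronecker}
Let $\omega\in\rel^d$ and let $H$ be the smallest subspace defined over $\rat$ that contains $\omega$. For all integers $m\ge1$ and $t_0$, the set $\{t\omega:t\ge t_0\}+(H\cap m\intg^d)$ is dense in $H$.
\end{theorem}

In particular, a subspace of $\rel^d$ that lies in no rational hyperplane is dense modulo $m\intg^d$. Taking $\omega=(1/\log\alpha_j)_{j}$ and $R=e^t$ gives the following.

\begin{lemma}\label{lem:ratios}
Let $H$ be the smallest rational subspace of $\rel^k$ containing $(1/\log\alpha_j)_j$. Let $m\ge1$, and let $\mu_1,\dots,\mu_k>0$ satisfy $(\log\mu_j/\log\alpha_j)_j\in H$. Then there is a sequence of reals $R\to\infty$ and vectors $a\in H\cap m\intg^k$ along which $\alpha_j^{a_j}/R\to\mu_j$ for all $j$.
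\end{lemma}

If the $1/\log\alpha_j$ are linearly independent, then $H=\rel^k$. The $\mu_j$ are then arbitrary, and we can also prescribe a residue class for each $a_j$. The next lemma is the lifting lemma of~\cite{Nieuwveld}; Appendix~\ref{app:prelims} has a short proof.

\begin{lemma}\label{lem:lifting}
Let $\alpha\ge2$ and $m\ge1$ be coprime. There is an $e_0$ such that every integer congruent to a power of $\alpha$ modulo $m^{e_0}$ is congruent to a power of $\alpha$ modulo $m^e$, for each $e\ge e_0$.
\end{lemma}

\subsection{Siegel's lemma and Faltings' product theorem}

Siegel's lemma~\cite[Lemma 2.9.1]{BG} states that $N_1$ homogeneous linear equations in $N_2>N_1$ unknowns, with integer coefficients bounded by $B\ge1$, have a non-zero integer solution bounded by $(N_2B)^{N_1/(N_2-N_1)}$. We also need Evertse's explicit version of Faltings' product theorem. Below, a multi-index $\iota=(\iota_1,\dots,\iota_m)$ has one part for each block of variables.

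\begin{theorem}[\cite{Faltings,Evertse}]\label{thm:product}
Given $m,r\ge2$ and a rational $0<\sigma<1$, one can compute an integer $c$ with the following property. Let $P\ne0$ be an integer polynomial in $m$ blocks of $r$ variables, homogeneous of degree $d_i\ge1$ in the $i$th block, where $d_i\ge c\,d_{i+1}$. Let $x_1,\dots,x_m\in\intg^r\setminus\{0\}$, and suppose that $\partial^\iota P(x_1,\dots,x_m)=0$ whenever $\sum_i|\iota_i|/d_i\le\sigma$. Then for some $i$ there is a non-zero integer form $G$ in $r$ variables with
\[
G(x_i)=0,\qquad \deg G\le c,\qquad d_i\lg\|G\|\le c\,(d_1+\dots+d_m+\lg\|P\|)\,.
\]
\end{theorem}

This is the Corollary to Theorems 1 and 2 of~\cite{Evertse}; see also~\cite{Remond}. It is stated there in terms of a proper subvariety of $\mathbb{P}^{r-1}$ through $x_i$, with bounds of this shape on its degree, its height and the degree of its field of definition. One obtains $G$ by specialising the Chow form of this subvariety and taking the norm to $\rat$.

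\section{Proof of the main theorem}

Fix pairwise coprime bases $\alpha_1,\dots,\alpha_k\ge 2$.

\subsection{A substitute for Baker's theorem}\label{sec:baker}

We need to know that a combination of powers of similar size, with small coefficients, is not much smaller than its terms. For the sake of an induction, we prove this for forms of any degree and also $p$-adically.

\begin{definition}\label{def:pair}
Let $\emptyset\ne J\subseteq\{1,\dots,k\}$, and let $v$ be $\infty$ or a prime dividing no $\alpha_j$ with $j\in J$. Let $n\ge1$ and $h\ge q\ge2$ be integers. An \emph{$(n,q)$-pair of scale $h$} consists of a non-zero form $G\in\intg[X_j:j\in J]$ and a vector $\bA=(A_j)_{j\in J}$ with $A_j\in\alpha_j^\nat$, such that
\[
\deg G\le n,\qquad \lg\|G\|\le h/q,\qquad |\lg A_j-h|\le h/q\quad(j\in J)\,.
\]
The pair is \emph{exceptional} if $v=\infty$ and $|G(\bA)|\le2^{h\deg G-h/n}$, or if $v$ is a prime and $|G(\bA)|_v\le2^{-h/n}$. An \emph{$(n,q)$-chain} is a finite sequence of exceptional $(n,q)$-pairs whose scales satisfy $h_{i+1}\ge qh_i$.
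\end{definition}

These properties are decidable, and they are preserved when $n$ is increased or $q$ is decreased.

\begin{theorem}\label{thm:dioph}
For all $J$ and $v$ there is a computable function $Q_{J,v}$ such that, for each $n$, no $(n,Q_{J,v}(n))$-pair is exceptional.
\end{theorem}

Without the word ``computable'', statements of this kind are familiar consequences of the Subspace Theorem~\cite[Chapter 7]{BG}. We use induction on $|J|$. If $|J|=1$, then $G$ is a monomial and $Q_{J,v}(n)=n^2+1$ works. In the next two lemmas, $|J|\ge2$ and the theorem is assumed for smaller sets.

\begin{lemma}\label{lem:nonzero}
There is a computable function $Q_0$ such that $G(\bA)\neq0$ for every $(n,Q_0(n))$-pair $(G,\bA)$.
\end{lemma}
\begin{proof}
Fix $j\in J$ and a prime $p\mid\alpha_j$. By coprimality, Theorem~\ref{thm:dioph} applies to $J\setminus\{j\}$ and $p$. Put $n'=\max(n,2\alpha_j)$ and $Q_0(n)=Q_{J\setminus\{j\},p}(n')$. Suppose that $G(\bA)=0$. We may assume that $X_j\nmid G$, so that setting $X_j=0$ gives a non-zero form $G_0$. Then $A_j$ divides $G_0(\bA)$. As $\lg A_j\ge h/2$, we get $|G_0(\bA)|_p\le|A_j|_p\le2^{-h/n'}$. This gives an exceptional $(n',Q_0(n))$-pair for $J\setminus\{j\}$ and $p$, which is impossible.
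\end{proof}

\begin{lemma}\label{lem:chains}
There is a computable function $F$ such that, for each $n$, no $(n,F(n))$-chain has length $|J|+1$.
\end{lemma}

The proof, in Appendix~\ref{app:baker}, follows the method of Roth and Faltings. What matters is that the length $|J|+1$ does not depend on $n$. That very few approximations suffice when they come from a fixed multiplicative group is also the basis of Bombieri's work~\cite{Bombieri}.

\begin{proof}[Proof of Theorem~\ref{thm:dioph}]
Let $\ell\ge0$ be the largest number such that $(n,F(n))$-chains of length $\ell$ exist for infinitely many $n$. It exists by Lemma~\ref{lem:chains}. Fix $n_0$ such that there is no such chain of length $\ell+1$ for any $n\ge n_0$. The following algorithm has $\ell$ and $n_0$ built in.

On input $n$, search for some $n'\ge\max(n,n_0)$ and an $(n',F(n'))$-chain of length $\ell$. The search terminates by the choice of $\ell$. Let $h_\ell$ be the last scale of the chain found, or $1$ if $\ell=0$, and output $Q_{J,v}(n)=F(n')h_\ell$.

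An exceptional $(n,Q_{J,v}(n))$-pair would be an exceptional $(n',F(n'))$-pair of scale at least $F(n')h_\ell$. It would extend the chain, contrary to the choice of $n_0$.
\end{proof}

\subsection{Reduction to systems in a nonstandard model}\label{sec:reduction}

Until the end of Section~\ref{sec:elimination}, the numbers $1/\log\alpha_j$ are linearly independent over $\rat$.

Let $\mathsf T$ consist of Peano arithmetic and, for each $J$ and $n$, the sentence stating that no $(n,Q_{J,\infty}(n))$-pair with a linear form is exceptional for $v=\infty$. By Theorem~\ref{thm:dioph}, $\mathsf T$ is a computably enumerable set of true sentences. We show that every existential sentence that holds in some model of $\mathsf T$ holds in $\intg$. An approach through axioms is also taken in~\cite{HRW} for power predicates.

Let $M$ be the ring of integers of a model of $\mathsf T$, and put $M_\rat=M\otimes\rat$. The symbols $\intg$ and $\rat$ always denote standard numbers. We use a few facts that follow from Peano arithmetic.
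\begin{itemize}
\item Each element of $M$ has a standard residue modulo each standard $N\ge1$. An element of $M_\rat$ that is bounded in absolute value by a standard number lies in $\rat$.
\item If $P\le P'$ are powers of $\alpha_j$ in $M$, so is $P'/P$. A nonstandard power of $\alpha_j$ is divisible by all standard ones.
\item Modulo a standard $N$, every power of $\alpha_j$ is congruent to a standard power of $\alpha_j$.
\end{itemize}
In an ordered $\rat$-vector space, write $x\preceq y$ if $|x|\le N|y|$ for some $N\in\nat$, and $x\prec y$ if $y\preceq x$ fails. Non-zero elements are on the same \emph{level} if $x\preceq y\preceq x$. A subspace is \emph{convex} if it is closed downwards under $\preceq$.

\begin{definition}
A \emph{system} consists of a finite-dimensional $\rat$-subspace $W\subseteq M_\rat$ containing $1$, a finite set $W^+$ of positive elements of $W$, and, for each $j$,
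\begin{itemize}
\item a finite set $\cP_j\subseteq W$ of powers of $\alpha_j$, containing $1$; and
\item a finite set $\cD_j$ of pairs $(P,w)$ with $P\in\cP_j$ and $w\in W\cap PM$.
\end{itemize}
A \emph{realisation} is a $\rat$-linear map $\varphi\colon W\to\rat$ such that $\varphi(1)=1$, $\varphi>0$ on $W^+$, $\varphi(\cP_j)\subseteq\alpha_j^\nat$, and $\varphi(w)\in\varphi(P)\intg$ for all $(P,w)\in\cD_j$.
\end{definition}

\begin{proposition}\label{prop:realise}
Every system has a realisation.
\end{proposition}

\begin{proof}[Proof of decidability in Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:realise}]
Suppose that an existential sentence without negations holds in $M$. Let $W$ be spanned by $1$ and the witnesses, and put $(1,x)$ in $\cD_1$ for each witness $x$. Consider the atoms that the witnesses satisfy. For an atom $x<y$, put $y-x$ in $W^+$. For an atom $V_{\alpha_j}(x,y)$ with $x=(\alpha_jx'+a)y$, put $y$ in $\cP_j$ and $(y,(x-ay)/\alpha_j)$ in $\cD_j$. A realisation maps the witnesses to integers and preserves these atoms, as well as all equations. So the sentence holds in $\intg$.

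By the completeness theorem, $\mathsf T$ therefore refutes every false existential sentence. It refutes no true one. We decide a sentence by searching in parallel for integer witnesses and for a refutation.
\end{proof}

\subsection{Levels}\label{sec:levels}

We first treat inequalities in a relaxed setting, where all variables of base $\alpha_j$ may be multiplied by a common real number $\mu_j$. Levels and the terms \emph{pure} and \emph{linear} are borrowed from~\cite{Nieuwveld}.

\begin{lemma}\label{lem:levels}
Let $X$ be a finite-dimensional ordered $\rat$-vector space, and let $\cB_1,\dots,\cB_k$ be disjoint subsets whose union is linearly independent. Assume the following for each $j$.
\begin{enumerate}
\item $\cB_j$ consists of positive \emph{pure} vectors, which lie on distinct levels, and of \emph{linear} vectors. Each linear $b$ comes with a pure $P(b)\in\cB_j$ such that $P(b)\prec b$.
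\item For each convex subspace $X'$, the set $\cB_j\setminus X'$ is linearly independent modulo $X'$.
\end{enumerate}
Let $X^+$ be a finite set of positive vectors, let $\Lambda\ge1$, and prescribe a residue class for each element of $\bigcup_j\cB_j$. Then there are a $\rat$-linear map $\psi\colon X\to\rel$ that is positive on $X^+$, reals $\mu_j>0$, and integers $a_P$ and $z_b$ in the prescribed classes, such that
\begin{equation}\label{eq:shape}
\psi(P)=\mu_j\alpha_j^{a_P}\quad\text{and}\quad\psi(b)=z_b\,\psi(P(b))
\end{equation}
for all pure $P$ and linear $b$ in $\cB_j$. Moreover, $a_P\ge\Lambda$, and $a_{P'}\ge a_P+\Lambda$ for pure $P\prec P'$ in the same $\cB_j$.
\end{lemma}

\begin{example}
Suppose that linear vectors $b_1\in\cB_1$ and $b_2\in\cB_2$ satisfy $0<b_1-b_2<P(b_1)$. Then $\psi(b_1)$ and $\psi(b_2)$ must be close, although they are confined to arithmetic progressions with steps proportional to $\mu_1$ and $\mu_2$. This can be arranged whenever $\mu_1/\mu_2$ is irrational.
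\end{example}

The proof in Appendix~\ref{app:levels} adds one level at a time. It chooses the $\mu_j$ generically, as in the example, and uses Lemma~\ref{lem:ratios} to place the new pure vectors.

\subsection{The elimination argument}\label{sec:elimination}

\begin{proof}[Proof of Proposition~\ref{prop:realise}]
We use induction on $\dim W$. If $W=\rat$, the identity is a realisation, so let $W\ne\rat$. We may assume that the elements of each $\cP_j$ lie on distinct levels. Indeed, if $P'=\alpha_j^sP$ with $s\ge1$ standard, we can drop $P'$ and replace each $(P',w)$ by $(P,w/\alpha_j^s)$.

\smallskip\noindent\textbf{Step 1: splitting off the large elements.}
Choose a nonstandard $h\in M$ such that $2^h$ is on the level of the largest elements of $W$. Call $w$ \emph{small} if $|w|^n\le2^{(n-1)h}$ for some standard $n\ge1$, and \emph{large} otherwise. The small elements of $W$ form a proper convex subspace $U$ containing $1$. The large elements play the role of the bottom family in~\cite{Nieuwveld}.

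Let $J$ be the set of $j$ for which $\cP_j$ has a large element. For $j\in J$, let $A_j$ be the least such element and put $T_j=W\cap A_jM_\rat$. Put $T_j=0$ for $j\notin J$.

We claim that the sum $U+T_1+\dots+T_k$ is direct. Otherwise there are $u_j\in M$, not all zero, such that each $u_jA_j$ lies in $W$ and $\sum_{j\in J}u_jA_j$ is small. As $A_j$ is large, $A_j\preceq 2^h$ and $u_jA_j\preceq2^h$, the form $\sum u_jX_j$ and the vector $(A_j)_{j\in J}$ make up an $(n,q)$-pair of scale $h$ for all standard $n$ and $q$. The axioms of $\mathsf T$ then give $|\sum u_jA_j|>2^{h-h/n}$ for all standard $n$. So this sum is large, a contradiction.

\smallskip\noindent\textbf{Step 2: a basis.}
The space $T_j$ carries two chains of subspaces: its convex subspaces, and the spaces $T_j\cap PM_\rat$ for large $P\in\cP_j$. Any two chains have a common adapted basis. So there is a basis $\cB_j$ of $T_j$ such that each of these subspaces is spanned by a subset of $\cB_j$.

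For large $P\in\cP_j$, the elements $w\preceq P$ of $T_j\cap PM_\rat$ form the line $\rat P$. After rescaling, we thus have $P\in\cB_j$. Call these basis vectors pure and the others linear. For $b\in\cB_j$, let $P(b)$ be the largest element of $\cP_j$ with $b\in P(b)M_\rat$, and rescale the linear vectors so that $b\in P(b)M$. Then $P(b)\prec b$ for linear $b$. Finally, choose $\cB_0\subseteq W\cap M$ such that $\cB=\cB_0\cup\dots\cup\cB_k$ is a basis of a complement of $U$.

\smallskip\noindent\textbf{Step 3: projecting the divisibility conditions to $U$.}
Put $\cP_0=\{1\}$, $\cD_0=\emptyset$ and $T_0=0$. For each $w$ that lies in $\cB$ or occurs as a second component in some $\cD_j$, add $(1,w)$ to all of $\cD_0,\dots,\cD_k$. For a prime $p$, let $i(p)=i$ if $p\mid\alpha_i$, and let $i(p)=0$ if $p$ divides no base. This is well defined by coprimality. Once $\varphi(\cP_j)\subseteq\alpha_j^\nat$ holds for all $j$, the divisibility conditions follow from
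\begin{equation}\label{eq:local}
\varphi(w)/\varphi(P)\in\intg_{(p)}\qquad\text{for all primes $p$ and all }(P,w)\in\cD_{i(p)}\,.
\end{equation}

Let $N\geq 1$ be a multiple of $\alpha_1\cdots\alpha_k$ and of the denominators of the $\cB$-coordinates of all these $w$. Choose $e_0$ such that Lemma~\ref{lem:lifting} holds for each $\alpha_j$, with $m$ the largest divisor of $N$ coprime to $\alpha_j$. For each pure $P'\in\cB$, let $r_{P'}\in\intg$ be its residue modulo $N^{e_0}$. Let $\cD_i^*$ consist of the pairs $(P,w)\in\cD_i$ with $P$ small, together with all the pairs $(1,(P'-r_{P'})/N^{e_0})$.

\emph{Claim.} For each $0\le i\le k$ there is a linear projection $\pi_i\colon W\to U$ that vanishes on $T_i$ and satisfies $N_i\pi_i(w)\in PM$ for all $(P,w)\in\cD_i^*$. Here $N_0=1$, and for $i\ge1$, $N_i$ is a standard integer coprime to $\alpha_i$.

We first project onto a hyperplane $W'\supseteq U\oplus T_i$ of $W$. Let $P_0$ be the largest small element of $\cP_i$ for which $P_0M$ contains some $f\in W\setminus W'$. For $(P,w)\in\cD_i^*$, write $w\in c_wf+W'$ with $c_w\in\rat$. If $c_w\neq0$, then $P\mid P_0$ by the choice of $P_0$. Let $\rho\in\intg$ be the residue of $f/P_0$ modulo a common denominator of the $c_w$, and let $\pi$ be the projection onto $W'$ with $\pi(f)=\rho P_0$. Then $w-\pi(w)=c_w(f-\rho P_0)\in PM$, and so $\pi(w)\in PM$.

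Repeating this with the pairs $(P,\pi(w))$, we reach $U\oplus T_i$. Now discard the $T_i$-component. For small $P\in\cP_i$, the power $A_i/P$ is nonstandard. So each element of $T_i$ lies in $PM$ after multiplication by a standard integer coprime to $\alpha_i$. The claim follows.

Apply the induction hypothesis to $U$, with the set $W^+\cap U$, the sets $\cP_j\cap U$ and the pairs $(P,N_i\pi_i(w))$. (The pairs with $i=0$ have $P=1$ and can be counted under $\alpha_1$.) We obtain a realisation $\varphi_U$ such that
\begin{equation}\label{eq:localU}
\varphi_U(\pi_{i(p)}w)/\varphi_U(P)\in\intg_{(p)}\qquad\text{for all primes $p$ and all }(P,w)\in\cD^*_{i(p)}\,.
\end{equation}

\smallskip\noindent\textbf{Step 4: congruences.}
Let $\Lambda=N^e$, where $e\ge e_0$ is so large that $\varphi_U(P)$ divides $\Lambda/N$ for all small $P\in\bigcup_j\cP_j$. By~\eqref{eq:localU} and the Chinese remainder theorem, for each $b\in\cB$ there is an integer $\rho_b$ with $\rho_b-\varphi_U(\pi_{i(p)}b)\in\Lambda\intg_{(p)}$ for all primes $p$. Suppose that a linear map $\varphi$ extends $\varphi_U$ and satisfies
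\begin{equation}\label{eq:classes}
\varphi(b)\in\rho_b+\Lambda\intg\qquad(b\in\cB)\,.
\end{equation}
Then $\varphi(w)-\varphi_U(\pi_{i(p)}w)\in(\Lambda/N)\intg_{(p)}$ for all $(P,w)\in\cD_{i(p)}$. Together with~\eqref{eq:localU}, this gives~\eqref{eq:local} whenever $P$ is small.

For $j\in J$, write $\Lambda=\Lambda_j\Lambda_j'$, where $\Lambda_j$ is composed of primes dividing $\alpha_j$ and $\Lambda_j'$ is coprime to $\alpha_j$. As $\pi_j$ vanishes on $T_j$, we have $\Lambda_j\mid\rho_b$ for $b\in\cB_j$. For pure $P\in\cB_j$, \eqref{eq:localU} gives $\rho_P\equiv r_P\pmod{N^{e_0}}$. So by Lemma~\ref{lem:lifting}, $\rho_P$ is congruent to a power of $\alpha_j$ modulo $\Lambda_j'$. We may therefore prescribe residue classes for integers $a_P$ and $z_b$, with $P$ pure and $b$ linear in $\cB_j$, by
\[
\alpha_j^{a_P}\equiv\rho_P\pmod{\Lambda_j'},\qquad z_b\,\rho_{P(b)}\equiv\rho_b\pmod{\Lambda_j'},\qquad z_b\equiv b/P(b)\pmod{\Lambda_j}\,.
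\]

Suppose that $\varphi(P)=\alpha_j^{a_P}$ and $\varphi(b)=z_b\varphi(P(b))$ with $a_P$ and $z_b$ in these classes. Suppose also that $a_P\ge\Lambda$, and that $a_{P'}\ge a_P+\Lambda$ for $P\prec P'$. Then~\eqref{eq:classes} holds on $\cB_j$.

We check that~\eqref{eq:local} then also holds for $(P,w)\in\cD_j$ with $P$ large and $p\mid\alpha_j$. The element $Nw$ is an integer combination of vectors $b\in\cB_j$ with $P(b)\ge P$. For each such $b$, the integer $\varphi(b)/\varphi(P)$ is congruent to $b/P$ modulo $\Lambda_j$. This is the choice of $z_b$ if $b$ is linear and $P(b)=P$, it is trivial if $b=P$, and both sides are divisible by $\Lambda_j$ if $P(b)>P$. Hence $N\varphi(w)/\varphi(P)$ is an integer congruent to $Nw/P\in NM$ modulo $\Lambda_j$. Since the $p$-part of $N$ divides $\Lambda_j$, we obtain~\eqref{eq:local}.

\smallskip\noindent\textbf{Step 5: inequalities.}
As $U$ is convex, $X=W/U$ is ordered. By Steps 1 and 2, the images of $\cB_1,\dots,\cB_k$ satisfy the hypotheses of Lemma~\ref{lem:levels}. Apply it with the classes from Step 4 and with $X^+$ the image of $W^+\setminus U$, obtaining $\psi$, $\mu_j$, $a_P$ and $z_b$.

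By Lemma~\ref{lem:ratios}, there is a sequence $R\to\infty$ with integers $h_j\ge0$ such that $\alpha_j^{h_j}/R\to\mu_j$ and each $a_P+h_j$ is in the class of $a_P$. Extend $\varphi_U$ by
\[
\varphi(P)=\alpha_j^{a_P+h_j},\qquad\varphi(b)=z_b\,\varphi(P(b))
\]
on $\cB_j$ for $j\ge1$. For $f\in\cB_0$, let $\varphi(f)$ be an element of $\rho_f+\Lambda\intg$ within $\Lambda$ of $R\psi(f+U)$. By Step 4, all divisibility conditions hold. Moreover, $\varphi(w)/R\to\psi(w+U)$ for each $w\in W$. So for large $R$, $\varphi$ is positive on $W^+\setminus U$, and it is positive on $W^+\cap U$ because $\varphi_U$ is.
\end{proof}

\subsection{Undecidability from a linear relation}\label{sec:undecidable}

Now suppose that the $1/\log\alpha_j$ are linearly dependent. By discarding bases, we may assume that no proper subset of them is dependent. Then $k\ge3$, and up to scaling there is a unique relation $\sum_jn_j/\log\alpha_j=0$, with non-zero integers $n_j$. Put $\kappa_j=n_j/\log\alpha_j$. As $\sum_j\kappa_j=0$, we have
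\begin{equation}\label{eq:surface}
\sum_{j}\kappa_j\log(A_j/A_k)\in\intg\qquad\text{whenever } A_j\in\alpha_j^\nat\text{ for all }j\,.
\end{equation}
So tuples of nearly equal powers lie on a curved hypersurface. We use its curvature first to bound products, and then to express divisibility.

\textbf{Scaled solutions.}
We only use \emph{conditions} of the following shape. Each variable has a base $\alpha_j$. It is either \emph{pure}, and must be a power of $\alpha_j$, or \emph{linear}, and must be an integer multiple of a specified pure variable of the same base. In addition, there are homogeneous linear equations among the variables of base $\alpha_k$, and strict homogeneous linear inequalities, which may involve absolute values. By Section~\ref{sec:logic}, solvability of a condition is an existential sentence. A \emph{tuple} $\bA=(A_1,\dots,A_k)$ consists of one pure variable of each base. Let
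\[
\cG=\Big\{x\in\rel_{>0}^k:x_k=1,\ \sum_j\kappa_j\log x_j=0\Big\}\,.
\]
For $\lambda\in\cG$, a \emph{$\lambda$-solution} is a real assignment that satisfies a condition, except that pure variables of base $\alpha_j$ range over $\lambda_j\alpha_j^\intg$. If $\lambda'\in\cG$ is close to $\lambda$, then multiplying the variables of base $\alpha_j$ by $\lambda_j'/\lambda_j$ gives a $\lambda'$-solution. We call this a \emph{perturbation}. It does not move the variables of base $\alpha_k$.

\begin{lemma}\label{lem:scaled}
Suppose that a condition has a $\lambda$-solution.
\begin{enumerate}
\item The condition has an integer solution.
\item Let $y(T)\in\cG$ converge in $\cG$ as $T\to\infty$. For suitable arbitrarily large $T\in\alpha_k^\nat$, a new tuple can be given the value $Ty(T)$, after a perturbation that tends to the identity as $T\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $H$ in Lemma~\ref{lem:ratios} is given by $\sum_jn_ja_j=0$. So for each $x\in\cG$ there is a sequence of $a\in H\cap\intg^k$ with all $a_j\to\infty$ and $\alpha_j^{a_j}/\alpha_k^{a_k}\to x_j$. For item~1, take $x=\lambda$ and multiply the variables of base $\alpha_j$ by $\alpha_j^{a_j}/\lambda_j$. These factors are asymptotically equal, so the inequalities are eventually preserved. For item~2, take $x_j=\lim_T y_j(T)/\lambda_j$, and put $T=\alpha_k^{a_k}$ and $\lambda_j'=Ty_j(T)/\alpha_j^{a_j}$. Then $\lambda'\in\cG$ and $\lambda'\to\lambda$.
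\end{proof}

\textbf{Bounding a product.}
Put $\kappa=\sum_j|\kappa_j|$ and $s=-\kappa_1/\kappa_2$. Then $s\neq0$, and $s\ne1$ by minimality. The curve
\[
x(\varepsilon)=(1+\varepsilon,(1+\varepsilon)^s,1,\dots,1)
\]
lies in $\cG$. Fix an integer $C>\max(2,4|s|,2\kappa,3\kappa/|\kappa_2|)$. Let $\bA$ be a tuple, and let $E$ and $R$ be linear forms in variables of base $\alpha_k$. The condition $\Gap(\bA,E,R)$ introduces a new tuple $\bA'$. With $T=A_k$, $T'=A_k'$ and $\Delta_j=(A_j-T)-(A_j'-T')$, it states that
\begin{gather*}
R>0,\qquad 0<C^2E<T<T',\qquad |A_j-T|<CE\ \text{ and }\ |A_j'-T'|<CE\ \text{ for all }j,\\
|\Delta_j|<R\ \text{ for }j\ne2,\qquad|\Delta_2|>C^3R\,.
\end{gather*}

\begin{lemma}\label{lem:gap}
Every integer solution of $\Gap(\bA,E,R)$ satisfies $RT<E^2$. Conversely, there is a constant $c>0$ with the following property. Suppose that in a $\lambda$-solution of some condition,
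\[
\bA=Tx(\varepsilon),\qquad E/2<|\varepsilon|T<2E,\qquad E<cT,\qquad 0<R<cE^2/T\,.
\]
Then, after a perturbation, the solution can be extended to satisfy $\Gap(\bA,E,R)$.
\end{lemma}
\begin{proof}
In an integer solution, $|A_j/T-1|<1/C$. So the integer in~\eqref{eq:surface} has absolute value at most $2\kappa/C<1$, and it vanishes. As $|\log(1+u)-u|\le u^2$ for $|u|\le1/2$, we get $|\sum_j\kappa_j(A_j-T)|\le\kappa C^2E^2/T$. The same bound holds for $\bA'$ and $T'$. Subtracting gives
\[
3\kappa C^2R<|\kappa_2\Delta_2|\le\kappa R+2\kappa C^2E^2/T\,,
\]
and hence $R<E^2/T$.

For the converse, use Lemma~\ref{lem:scaled} to set $\bA'=T'x(\varepsilon T/T')$. As $T'\to\infty$, we have $A_1'-T'=\varepsilon T$ and $A_2'-T'\to s\varepsilon T$. Thus $\Delta_j\to0$ for $j\ne2$, while $\Delta_2\to T((1+\varepsilon)^s-1-s\varepsilon)$. For small $c$, this limit has absolute value at least $|s(s-1)|E^2/(16T)>C^3R$. The remaining inequalities also hold for small $c$, since $C>\max(2,4|s|)$.
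\end{proof}

\textbf{Divisibility.}
Let $y_0$ and $y_1$ be linear forms in variables of base $\alpha_k$, and let $\delta$ be a pure variable of that base. The condition $\Div(y_0,y_1,\delta)$ introduces a tuple $\bA$ with $T=A_k$, a pure variable $P$ of base $\alpha_1$, pure variables $Q,R$ of base $\alpha_k$, and linear variables $Y\in P\intg$ and $W_0,W_1\in Q\intg$. It states that
\begin{gather*}
\Gap(\bA,Q,R),\qquad Q<P,\qquad 0<Y<T,\qquad 4y_0<R,\qquad4y_1<R,\\
|P-W_0-y_0|<\delta,\qquad|Y-W_1-y_1|<\delta\,.
\end{gather*}

\begin{lemma}\label{lem:div}
Consider an integer solution of $\Div(y_0,y_1,\delta)$ in which $y_0$ and $y_1$ are positive multiples of an integer $B$ with $2\delta<B$ and $5\delta y_1<B^2$. Then $y_0\mid y_1$. Conversely, suppose that $y_0>0$ and $y_1/y_0$ is a positive integer in a $\lambda$-solution of some condition. Then, after a perturbation, the solution can be extended to satisfy $\Div(y_0,y_1,\delta)$.
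\end{lemma}
\begin{proof}
The positive integer $u=Y/P$ is less than $T/Q$, so $R\le uR<Q$ by Lemma~\ref{lem:gap}. Both $P-W_0$ and $Y-W_1$ lie in $(0,R/2)$. Hence
\[
u(P-W_0)-(Y-W_1)=W_1-uW_0
\]
is a multiple of $Q$ of absolute value less than $Q$, and it vanishes. As $P-W_0>B/2$ and $Y-W_1<2y_1$, it follows that $u<4y_1/B$. Therefore $|uy_0-y_1|<(u+1)\delta<5\delta y_1/B<B$. As $B$ divides $uy_0-y_1$, we get $y_1=uy_0$.

For the converse, let $u=y_1/y_0$ and choose $d$ with $\alpha_1^d>2u$. By coprimality, there is a $t\ge1$ such that $\alpha_k^{-t}<c$ and $w=(\alpha_k^t-1)/\alpha_1^d$ is an integer. Use Lemma~\ref{lem:scaled} to set $\bA=Tx(\varepsilon)$, where $\varepsilon=-\alpha_k^{-t}+\alpha_1^dy_0/T$. Put
\[
Q=\alpha_k^{-t}T,\qquad P=A_1/\alpha_1^d=wQ+y_0,\qquad Y=uP,\qquad W_0=wQ,\qquad W_1=uwQ\,.
\]
Let $R$ be the largest element of $\alpha_k^\intg$ below $cQ^2/T$. As $T\to\infty$, we have $R\to\infty$ and $|\varepsilon|T/Q\to1$. So for large $T$ all inequalities outside $\Gap$ hold, and Lemma~\ref{lem:gap} supplies the rest.
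\end{proof}

It remains to obtain squares from divisibility and a polynomial upper bound, an idea that goes back to Kosovskii~\cite{Kosovskii}.

\begin{proof}[Proof of undecidability in Theorem~\ref{thm:main}]
Fix an integer $K\ge2$ with $cK^2>3\alpha_k$. Take a system of affine equations in $x_1,\dots,x_m$ and their squares. We introduce pure variables $B,\delta$ of base $\alpha_k$, and tuples $\bA^0,\bA^1$ with last entries $T_0,T_1$. An integer unknown $u$ is represented by a linear variable $uB$, so that affine conditions on such unknowns become homogeneous. The unknowns are $x_1,\dots,x_m$, a number $N$, and a number $S_X$ for each expression $X\in\{N,N\pm x_1,\dots,N\pm x_m\}$. We require:
\begin{enumerate}
\item the given equations, with $x_i^2$ replaced by $\frac12(S_{N+x_i}+S_{N-x_i})-S_N$;
\item $N>16K^2$, $|x_i|<N/2$, and $4B<S_XB<T_0$ for each $X$;
\item $\Gap(\bA^0,KNB,B)$;
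\item $\Gap(\bA^1,B,\delta)$ and $T_1>5T_0$;
\item $\Div((X+l)B,(S_X-l^2)B,\delta)$ for each $X$ and $l=0,1,2$.
\end{enumerate}

Consider an integer solution. Items 2 and 3 give $S_X<K^2N^2$. Item 4 gives $2\delta<B$ and $5\delta T_0<B^2$. So by Lemma~\ref{lem:div}, $X+l$ divides $S_X-l^2$, and hence $S_X-X^2$, for $l=0,1,2$. The least common multiple of $X$, $X+1$ and $X+2$ exceeds $X^3/2>N^3/16>K^2N^2>|S_X-X^2|$. Thus $S_X=X^2$, and the $x_i$ solve the given equations.

Conversely, let $x_1,\dots,x_m$ solve the equations. Take $N$ large and $S_X=X^2$, and choose $B\in\alpha_k^\intg$ with $3N^2<1/B\le3\alpha_kN^2$. Put $\lambda=\bA^0=x(KNB)$, so that $T_0=1$. This is a $\lambda$-solution of items 1 and 2. As $KNB<c$ and $B<c(KNB)^2$, Lemma~\ref{lem:gap} extends it to item~3. For item 4, set $\bA^1=T_1x(B/T_1)$ by Lemma~\ref{lem:scaled}, take $\delta\in\alpha_k^\intg$ below $cB^2/T_1$, and apply Lemma~\ref{lem:gap}. Lemma~\ref{lem:div} then handles the conditions in item~5 one after another. By Lemma~\ref{lem:scaled}, there is an integer solution.

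This reduces Hilbert's tenth problem to the existential fragment.
\end{proof}

\section{Conclusion}

For pairwise coprime bases, decidability of existential B\"uchi arithmetic depends on a single arithmetic fact, the linear independence of the reciprocal logarithms. We expect that this independence always holds, so that Section~\ref{sec:undecidable} applies to no actual tuple of bases. That section shows that the hypothesis cannot be avoided: any proof of decidability for given bases also proves their instance of this transcendence problem.

The only non-constructive step is the choice of $\ell$ and $n_0$ in the proof of Theorem~\ref{thm:dioph}. An explicit bound in that theorem would turn our decision procedure into an explicit algorithm. Coprimality is used in Lemma~\ref{lem:nonzero}, in Steps 3 and 4 of Section~\ref{sec:elimination}, and in Lemma~\ref{lem:div}; bases with a common factor are outside the scope of this paper.

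As powers are quantifier-free definable from B\"uchi predicates, the decidability half of Theorem~\ref{thm:main} also covers the sets $\alpha_1^\nat,\dots,\alpha_k^\nat$. The undecidability half makes essential use of linear variables. So it remains open whether the existential fragment of $\FO(\intg;<,+,2^\nat,3^\nat,5^\nat)$ can be proved decidable without proving that $1/\log2$, $1/\log3$ and $1/\log5$ are linearly independent.

\appendix

\section{Proofs from Sections 1 and~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Logarithms of pairwise coprime integers greater than $1$ are linearly independent over $\rat$. Schanuel's conjecture makes them algebraically independent, and then their reciprocals are linearly independent.

Next, let $X,Y,Z$ be three such logarithms, and suppose that $a/X+b/Y+c/Z=0$ with integers $a,b,c$ not all zero. Then $abc\ne0$. The matrix with rows $(cX,Z)$ and $(-aY-bX,Y)$ is singular, and its entries are logarithms of algebraic numbers. Its rows are linearly independent over $\rat$, and so are its columns. The four exponentials conjecture states that no such matrix exists.

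For item 2, the $1/\log\alpha_j$ are linearly independent by Theorem~\ref{thm:main}. We use the following consequence of the linear subgroup theorem~\cite[Chapter 11]{Waldschmidt}. If $\omega_1,\dots,\omega_k$ are linearly independent over $\rat$, then the vectors $\xi$ of logarithms of algebraic numbers with $\sum_j\omega_j\xi_j=0$ form a $\rat$-space of dimension at most $k(k-1)$. For $k=2$ this is the six exponentials theorem.

Take $\omega_j=1/\log\alpha_j$, and let $e_1,\dots,e_k$ be the unit vectors. This space contains the $k-1$ vectors $(\log\alpha_1)e_1-(\log\alpha_j)e_j$ with $j\ge2$. For an exceptional prime $p$, we have $1/\log p=\sum_jc_j/\log\alpha_j$ for some non-zero $c\in\rat^k$, and the space also contains $(\log p)c-(\log\alpha_1)e_1$. All these vectors are linearly independent over $\rat$, because the numbers $\log\alpha_j$ and $\log p$ are. So there are at most $k(k-1)-(k-1)$ exceptional primes.
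\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lifting}]
Let $\gamma>1$ be a power of $\alpha$ with $\gamma\equiv1\pmod{m^2}$. For each prime $p\mid m$, the powers of $\gamma$ are dense in the subgroup $1+(\gamma-1)\intg_p$ of the $p$-adic units. These are pro-$p$ groups for distinct primes, so the powers of $\gamma$ are dense in their product. It suffices to choose $e_0$ such that $m^{e_0}\in(\gamma-1)\intg_p$ for all $p\mid m$.
\end{proof}

\section{Proofs from Section~\ref{sec:baker}}\label{app:baker}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
Put $r=|J|$ and $m=r+1$. Let $(G_i,\bA_i)$, for $1\le i\le m$, be an $(n,q)$-chain with scales $h_i$. We bound $q$ by a number computable from $n$. Constants implied by $O(\cdot)$ are computable from $n$. They do not depend on $q$, on the chain, or on the parameter $D$ below.

\emph{Parameters.}
Let $1/\tau$ be a positive integer, and put $\eta=\tau/(4nr)$ and $\beta=(\eta/2m)^r$. As $m>r$, we can compute a $\tau$ such that
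\begin{equation}\label{eq:tau}
(rn\tau)^m\le\beta/2\,.
\end{equation}
Let $D$ be a positive multiple of $2rh_1\cdots h_m/\tau$, and put $d_i=D/h_i$ and $t_i=\tau d_i$. Then $\sum_id_i\le mD/q$, since $h_i\ge q$.

Let $\mathcal M$ be the set of monomials in $m$ blocks of $r$ variables that have degree $d_i$ in the $i$th block. Then $N=|\mathcal M|\le2^{O(D/q)}$. We regard $G_i$ as a form in the $i$th block and write $\bA=(\bA_1,\dots,\bA_m)$. For $\mu\in\mathcal M$ we have $|\lg\mu(\bA)-mD|\le mD/q$.

\emph{Monomials with a large common divisor.}
Write $\mu(\bA)=\prod_{j\in J}\alpha_j^{e_j(\mu)}$. The $r$ numbers $e_j(\mu)\lg\alpha_j$ lie in $[0,2mD]$. Cut this interval into $2m/\eta$ pieces of length $\eta D$. By the pigeonhole principle, there is a set $\mathcal S\subseteq\mathcal M$ with $|\mathcal S|\ge\beta N$ on which each of the $r$ numbers varies by at most $\eta D$. Let $\Delta$ be the greatest common divisor of the values $\mu(\bA)$ with $\mu\in\mathcal S$. Then
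\begin{equation}\label{eq:gcd}
\mu(\bA)/\Delta\le2^{r\eta D}=2^{\tau D/(4n)}\qquad(\mu\in\mathcal S)\,.
\end{equation}

\emph{The auxiliary polynomial.}
Let $g_i$ be the lexicographically leading monomial of $G_i^{t_i}$. Its degree is at most $n\tau d_i$. Among the monomials of degree $d_i$ in the $i$th block, the proportion divisible by $g_i$ is
\[
\prod_{l=1}^{r-1}\frac{d_i-\deg g_i+l}{d_i+l}\ge(1-n\tau)^{r-1}\ge1-rn\tau\,.
\]
By~\eqref{eq:tau}, at least $(1-\beta/2)N$ monomials $\mu\in\mathcal M$ are therefore divisible by some $g_i$. For each of them, choose such an $i$ and put $P_\mu=G_i^{t_i}\mu/g_i$. These polynomials have distinct leading monomials, so they are linearly independent. Also, $\|P_\mu\|\le2^{D/q}$.

Requiring that $P=\sum_\mu c_\mu P_\mu$ involve only monomials in $\mathcal S$ imposes at most $(1-\beta)N$ linear equations on the $c_\mu$. Siegel's lemma gives a non-zero integer solution with $|c_\mu|\le(N2^{D/q})^{2/\beta}$. Thus $P\ne0$, and both $\sum_\mu|c_\mu|$ and $\|P\|$ are at most $2^{O(D/q)}$.

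\emph{A non-zero derivative.}
Let $c$ be the constant of Theorem~\ref{thm:product} for $\sigma=\tau/2$. We may assume that $q\ge c$, so that $d_i\ge c\,d_{i+1}$. Suppose that $\partial^\iota P(\bA)=0$ whenever $\sum_i|\iota_i|/d_i\le\tau/2$. Then for some $i$ there is a non-zero form $G$ with $G(\bA_i)=0$, $\deg G\le c$ and $\lg\|G\|=O(h_i/q)$. Once $q$ exceeds a computable multiple of $Q_0(c)$, this contradicts Lemma~\ref{lem:nonzero}. So we may assume that $\partial^\iota P(\bA)\ne0$ for some $\iota$ with $|\iota_i|\le t_i/2$ for all $i$.

Let $\bA(1+Z)$ be the point obtained by multiplying each coordinate of $\bA$ by $1$ plus a new variable. Let $\xi$ be the coefficient of $Z^\iota$ in $P(\bA(1+Z))$. Then $\xi=\bA^\iota\,\partial^\iota P(\bA)/\iota!\neq0$. For a monomial $\mu$, the corresponding coefficient is $\mu(\bA)$ times a non-negative integer that is at most $2^{d_1+\dots+d_m}$. By~\eqref{eq:gcd}, $\xi/\Delta$ is therefore a non-zero integer with
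\begin{equation}\label{eq:xi}
|\xi/\Delta|\le2^{\tau D/(4n)+O(D/q)}\,.
\end{equation}

\emph{The derivative is too small.}
Write $G_i(\bA_i(1+Z))=G_i(\bA_i)+R_i(Z)$, where $R_i$ is an integer polynomial without constant term. Expand the power $G_i^{t_i}$ in $P_\mu(\bA(1+Z))$ by the binomial theorem. A term that contributes to the coefficient of $Z^\iota$ has at most $t_i/2$ factors $R_i$, and so at least $t_i/2$ factors $G_i(\bA_i)$. Note that $(t_i/2)(h_i/n)=\tau D/(2n)$.

If $v$ is a prime, it follows that $|\xi|_v\le2^{-\tau D/(2n)}$. As $v\nmid\Delta$, the integer $\xi/\Delta$ has absolute value at least $2^{\tau D/(2n)}$. Comparison with~\eqref{eq:xi} gives $\tau/(4n)=O(1/q)$.

If $v=\infty$, put $f_i=h_i\deg G_i$. Then $|G_i(\bA_i)|\le2^{f_i-h_i/n}$ and $\|R_i\|\le2^{f_i+O(h_i/q)}$. The remaining factor $(\mu/g_i)(\bA(1+Z))$ has norm at most $2^{mD-t_if_i+O(D/q)}$, and the binomial coefficients sum to $2^{t_i}\le2^{D/q}$. Hence
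\[
|\xi|\le2^{mD-\tau D/(2n)+O(D/q)}\,.
\]
On the other hand, \eqref{eq:gcd} gives $|\xi|\ge\Delta\ge2^{mD-\tau D/(4n)-mD/q}$. Again $\tau/(4n)=O(1/q)$.

In both cases $q$ is bounded by a number computable from $n$.
\end{proof}

\section{Proofs from Section~\ref{sec:levels}}\label{app:levels}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
We use induction on $\dim X$, the case $X=0$ being trivial. Let $X'$ be the largest proper convex subspace. As $X/X'$ is archimedean, there is a $\rat$-linear map $\sigma\colon X\to\rel$ with kernel $X'$ that is positive on the positive elements outside $X'$. Let $\mathbb K$ be the countable field generated by $\sigma(X)$.

Apply the induction hypothesis to $X'$, the sets $\cB_j\cap X'$ and $X^+\cap X'$. We obtain a map $\psi'$, reals $\mu_j$, and the integers $a_P,z_b$ for the vectors in $X'$. We can change each $\mu_j$ slightly, rescaling $\psi'$ on $\cB_j\cap X'$ accordingly, without losing positivity on $X^+\cap X'$. So we may assume that $1/\mu_1,\dots,1/\mu_k$ are linearly independent over $\mathbb K$. Extend $\psi'$ to a $\rat$-linear map $\theta\colon X\to\rel$.

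Call the elements of $\cB_j\setminus X'$ \emph{new}. At most one of them is pure, and we denote it by $P_j$ if it exists. For a new linear $b\in\cB_j$ we have $P(b)\in X'$. Define $b^*\in X\otimes\mathbb K$ by
\[
b^*=b-\frac{\sigma(b)}{\sigma(P_j)}P_j\ \text{ if $P_j$ exists},\qquad b^*=b\ \text{ otherwise}.
\]
Let $L$ be the set of all new linear vectors, and let $j(b)$ be the index with $b\in\cB_{j(b)}$. Let $Z$ be the real vector space of $\rat$-linear maps $X\to\rel$ that vanish on $X'$. We extend linear maps to $X\otimes\mathbb K$ by linearity.

\emph{Density.}
We claim that the image of
\[
\Phi\colon Z\to\rel^L,\qquad\Phi(\zeta)=\big(\zeta(b^*)/\mu_{j(b)}\big)_{b\in L}
\]
lies in no rational hyperplane. Suppose that $\sum_{b}q_b\zeta(b^*)/\mu_{j(b)}=0$ for all $\zeta\in Z$, where $q_b\in\rat$. For rational-valued $\zeta$ we have $\zeta(b^*)\in\mathbb K$. By the choice of the $\mu_j$, the partial sum over each $\cB_j$ then vanishes. Hence $\sum_{b\in L\cap\cB_j}q_bb^*=0$ in $(X/X')\otimes\mathbb K$, and hypothesis~2 gives $q_b=0$ for all $b$. This proves the claim.

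The admissible vectors $(z_b\alpha_{j(b)}^{a_{P(b)}})_{b\in L}$, with each $z_b$ in its prescribed class, form a coset $\Gamma$ of a full-rank sublattice of $\intg^L$. Let $\varepsilon>0$. By Theorem~\ref{thm:kronecker} and compactness, there is a bounded set $Z_0\subseteq Z$ such that every point of $\rel^L$ lies within $\varepsilon$ of $\Gamma-\Phi(Z_0)$.

\emph{The new level.}
By Lemma~\ref{lem:ratios}, there is a sequence $R\to\infty$ with exponents $a_{P_j}\to\infty$ in their prescribed classes such that $R\sigma(P_j)/\alpha_j^{a_{P_j}}\to\mu_j$ for each $j$ for which $P_j$ exists. For $\zeta\in Z_0$, put
\[
\psi_0=\theta+R\sigma+\zeta\,.
\]
This map extends $\psi'$. Let $\tilde\mu_j=\psi_0(P_j)/\alpha_j^{a_{P_j}}$ if $P_j$ exists, and $\tilde\mu_j=\mu_j$ otherwise. Then $\tilde\mu_j\to\mu_j$ uniformly for $\zeta\in Z_0$. For $b\in L\cap\cB_j$ we have, uniformly on $Z_0$,
\begin{equation}\label{eq:linearise}
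\psi_0(b)/\tilde\mu_j=\gamma_b+\zeta(b^*)/\mu_j+o(1)\,,
\end{equation}
where $\gamma_b$ depends on $R$ but not on $\zeta$. This is clear if $P_j$ does not exist. If it exists, then $\sigma(b^*)=0$, and~\eqref{eq:linearise} follows from
\[
\frac{\psi_0(b)}{\tilde\mu_j}=\frac{\sigma(b)}{\sigma(P_j)}\,\alpha_j^{a_{P_j}}+\frac{\theta(b^*)+\zeta(b^*)}{\tilde\mu_j}\,.
\]
So for large $R$ we can choose $\zeta\in Z_0$ and integers $z_b$ in their classes such that $|\psi_0(b)/\tilde\mu_j-z_b\alpha_j^{a_{P(b)}}|<2\varepsilon$ for all $j$ and all $b\in L\cap\cB_j$.

Fix a basis of $X$ that contains $\bigcup_j\cB_j$. Define $\psi$ on $\cB_j$ by~\eqref{eq:shape} with $\tilde\mu_j$ in place of $\mu_j$, and let $\psi=\psi_0$ on the other basis vectors. On each basis vector, $|\psi-\psi_0|\le2\varepsilon\max_j\mu_j+o(1)$. Choose first $\varepsilon$ small and then $R$ large. Then $\psi$ is positive on $X^+\cap X'$, because $\psi'$ is. It is positive on $X^+\setminus X'$, because $\psi=R\sigma+O(1)$ there. The conditions involving $\Lambda$ hold because $a_{P_j}\to\infty$.
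\end{proof}

\end{document}
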